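\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\bar u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Wd}{W^{1,2}_{0,\dv}(\Omega)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Uniqueness for a model of magneto-viscoelastic flows\\ by doubling the time variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of two theorems of Schl\"omerkemper and \v Zabensk\'y on incompressible magneto-viscoelastic flows: uniqueness of weak solutions in two dimensions, and weak-strong uniqueness under the Prodi-Serrin conditions in three. We compare the two solutions at different times and apply Gronwall's lemma before letting the times merge. The argument needs no energy equality, no proof that one solution is an admissible test function for the other, and no passage to the limit in a nonlinear term. The Prodi-Serrin conditions enter through a single inequality in the space variable, which covers both dimensions and all the quadratic terms.
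\end{abstract}

\begin{center}\small\textbf{Keywords}\\
Weak-strong uniqueness, magnetoelasticity, Prodi-Serrin conditions, doubling of variables
\end{center}

\section{Introduction}

In a magnetoelastic material, deformation and magnetization drive one another, so a model of its motion has to evolve both. This note concerns an incompressible model of this kind, and the question whether its weak solutions are determined by their initial data.

Fix $d\in\{2,3\}$, a bounded domain $\Omega\subset\R^d$ of class $C^{1,1}$ with outer normal $n$, and constants $T,\nu,\kappa,\mu>0$. The unknowns on $Q_T:=(0,T)\times\Omega$ are the velocity $v\in\R^d$, the pressure $p$, the deformation gradient $F\in\R^{d\times d}$ and the magnetization $M\in\R^3$. With $f(M):=\mu^{-2}(|M|^2-1)M$, they satisfy
\begin{align}
v_t+(v\cdot\nabla)v+\nabla p+\dv(\nabla^{\mathrm T}M\,\nabla M)-\dv(FF^{\mathrm T})&=\nu\Delta v,\label{eq:v}\\
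\dv v&=0,\label{eq:div}\\
F_t+(v\cdot\nabla)F-\nabla v\,F&=\kappa\Delta F,\label{eq:F}\\
M_t+(v\cdot\nabla)M&=\Delta M-f(M),\label{eq:M}
\end{align}
together with $v=0$, $F=0$ and $\partial M/\partial n=0$ on $\partial\Omega$. As in the theorems of \cite{SZ}, there is no external magnetic field.

The model and its existence theory go back to Forster \cite{Forster}. Schl\"omerkemper and \v Zabensk\'y \cite{SZ} proved uniqueness for $d=2$ and weak-strong uniqueness for $d=3$. These are the results we reprove. Strong solutions and stability for $d=2$ were later studied in \cite{GKMS}. For the variant with the Landau-Lifshitz-Gilbert equation in place of \eqref{eq:M}, see \cite{BFLS,KKS}. The introduction of \cite{SS} surveys further work, including other weak-strong uniqueness results.

The three-dimensional proof in \cite{SZ} follows the scheme of Prodi \cite{Prodi} and Serrin \cite{Serrin}. One shows that the more regular solution satisfies the energy equality and that each solution can be used as a test function in the equations of the other. This is done by estimating time derivatives in duals of mixed-norm spaces. Nine integrals are then rearranged and estimated. The two-dimensional case has a separate proof with nine integrals of its own.

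Abstract notation shortens such calculations, but it leaves the problem of testing. If the system is written as $u'+Nu=0$ and $u,\ub$ are weak solutions, then $\la Nu(t),\ub(t)\ra$ is not known to be integrable in $t$. Even when it is, the product rule for $(u(t),\ub(t))$ needs an approximation argument. Our starting point is that $\la Nu(\tau),\ub(t)\ra$ is trivially integrable in the \emph{pair} $(t,\tau)$. We average over $t<\tau<t+h$ and run the whole Gronwall argument with $h$ fixed. When $h$ finally tends to zero, no nonlinear term is left. It remains to bound $\la Nu-N\ub,u-\ub\ra$ from below for functions of $x$ alone. For this we need only the general shape of the quadratic terms and the fact that they conserve energy.

The ingredients have a history. Doubling of variables is due to Kru\v zkov \cite{Kruzkov}. Doubling of time alone underlies B\'enilan's uniqueness theorem for integral solutions \cite{Benilan} and Otto's contraction principle \cite{Otto}. Lemma~\ref{lem:time} adapts this idea to solutions that satisfy only an energy inequality from time zero; we are not aware of an earlier use of it for Prodi-Serrin uniqueness. Replacing the energy by an auxiliary upper bound is familiar from energy-variational solutions \cite{ALR}. Writing a coupled system with one trilinear form is standard in magnetohydrodynamics \cite{ST}. Lemma~\ref{lem:space} is a local monotonicity estimate of the kind used in \cite{Liu}, and the interpolation in its proof is the classical one from \cite{Serrin}.

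Section~\ref{sec:result} states the theorems, Section~\ref{sec:form} rewrites the system as one equation, and Section~\ref{sec:proof} contains the proofs.

\section{The result}\label{sec:result}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, whatever the target space. The space $\Wd$ consists of the solenoidal fields in $W^{1,2}_0(\Omega)$, and $W^{2,2}_n(\Omega)$ of the functions in $W^{2,2}(\Omega)$ with vanishing normal derivative. Constants $C$ may change from line to line.

\begin{df}\label{def}
Let $v_0\in L^2_{\dv}(\Omega)$, $F_0\in L^2(\Omega)$ and $M_0\in W^{1,2}(\Omega)$. A \emph{weak solution} with these data is a triple
\begin{align*}
v&\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;\Wd),\\
F&\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega)),\\
M&\in L^\infty(0,T;W^{1,2}(\Omega))\cap L^2(0,T;W^{2,2}_n(\Omega))
\end{align*}
with three properties. First, \eqref{eq:v}, \eqref{eq:F} and \eqref{eq:M} hold in distributions on $Q_T$, with solenoidal test functions in \eqref{eq:v}. Second, $(v,F,M)(t)\to(v_0,F_0,M_0)$ in $L^2\times L^2\times W^{1,2}$ as $t\to0_+$. Third, for a.e.\ $t\in(0,T)$,
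\begin{multline}\label{eq:energy}
\|v(t)\|_2^2+\|F(t)\|_2^2+\|M(t)\|_2^2+\|\nabla M(t)\|_2^2\\
+2\int_0^t\!\!\int_\Omega\Big(\nu|\nabla v|^2+\kappa|\nabla F|^2+|\nabla M|^2+|\Delta M|^2+f(M)\cdot(M-\Delta M)\Big)\\
\le\|v_0\|_2^2+\|F_0\|_2^2+\|M_0\|_2^2+\|\nabla M_0\|_2^2 .
\end{multline}
\end{df}

This is \cite[Definition~1]{SZ} without its integrability requirements on $v_t$, $F_t$ and $M_t$, which we do not need. Every weak solution in the sense of \cite{SZ} is therefore covered.

\begin{thm}\label{thm:2d}
If $d=2$, any two weak solutions with the same data coincide.
\end{thm}

\begin{thm}\label{thm:3d}
Let $d=3$, $s\in(3,\infty]$ and $\frac2r+\frac3s=1$. Suppose that a weak solution $(\bar v,\bar F,\bar M)$ satisfies
\[
|\bar v|,\ |\bar F|,\ |\nabla\bar M|\in L^r(0,T;L^s(\Omega)).
\]
Then every weak solution with the same data equals $(\bar v,\bar F,\bar M)$ a.e.\ in $Q_T$.
\end{thm}

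\begin{rem}
These are Theorems~3 and~4 of \cite{SZ}, together with the case $s=\infty$ that is noted there in a remark. The proof also gives continuous dependence on the data; see \eqref{eq:stab}. We do not treat the endpoint $(r,s)=(\infty,3)$ conjectured in \cite{SZ}.
\end{rem}

We use the following textbook facts: the embedding $W^{1,2}(\Omega)\subset L^6(\Omega)$, Poincar\'e's inequality, the density of smooth compactly supported solenoidal fields in $\Wd$ \cite[Chapter~I]{Temam}, the elliptic estimate
\begin{equation}\label{eq:ell}
\|M\|_{W^{2,2}}\le C\big(\|M\|_2+\|\Delta M\|_2\big),\qquad M\in W^{2,2}_n(\Omega)
\end{equation}
\cite[Chapter~2]{Grisvard}, and the Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\|w\|_q\le C\|w\|_2^{1-d/s}\|w\|_{W^{1,2}}^{d/s},\qquad \tfrac1q+\tfrac1s=\tfrac12,\quad d<s\le\infty .
\end{equation}

\section{The system as one equation}\label{sec:form}

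We identify a triple $(v,F,M)$ with the vector field
\[
u=(v,F,M,\nabla M):\Omega\to\R^m,\qquad m=d+d^2+3+3d .
\]
Let $H:=L^2(\Omega;\R^m)$, with scalar product $(\cdot,\cdot)$. Let $V$ be the closed subspace of $W^{1,2}(\Omega;\R^m)$ formed by the fields $u$ with $v\in\Wd$, $F\in W^{1,2}_0(\Omega)$ and $M\in W^{2,2}_n(\Omega)$. The pairing of $V^*$ with $V$ is $\la\cdot,\cdot\ra$, and $y\in H$ acts on $V$ by $\la y,z\ra=(y,z)$. For $u_1,u_2,u_3\in V$ set
\begin{align*}
a(u_1,u_2)&:=\int_\Omega\big(\nu\nabla v_1:\nabla v_2+\kappa\nabla F_1:\nabla F_2+\nabla M_1:\nabla M_2+\Delta M_1\cdot\Delta M_2\big),\\
g(u_1,u_2)&:=\int_\Omega f(M_1)\cdot(M_2-\Delta M_2),\\
b(u_1,u_2,u_3)&:=\int_\Omega\big((v_1\cdot\nabla)v_2\cdot v_3+(v_1\cdot\nabla)F_2:F_3+(v_1\cdot\nabla)M_2\cdot M_3\big)\\
&\quad+\int_\Omega\big((\nabla v_3\,F_2):F_1-(\nabla v_1\,F_2):F_3\big)\\
&\quad+\int_\Omega\big((v_3\cdot\nabla)M_2\cdot\Delta M_1-(v_1\cdot\nabla)M_2\cdot\Delta M_3\big),
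\end{align*}
and define
\[
\la Nu,z\ra:=a(u,z)+b(u,u,z)+g(u,z),\qquad u,z\in V.
\]
Two properties of the trilinear form $b$ can be read off from its definition.
\begin{itemize}
\item[(B1)] $b(u,u,u)=0$ for all $u\in V$. The first line vanishes because $v\in\Wd$, and in each of the other lines the two terms cancel.
\item[(B2)] $b(u_1,u_2,u_3)$ is a finite sum of integrals $\pm\int_\Omega\alpha\beta\,\partial_j\gamma$. Here $\alpha,\beta,\gamma$ are components of $u_1,u_2,u_3$, one from each in some order, and at least one of them is a velocity component. (Recall that $\partial_jM$ is part of $u$ and $\Delta M=\sum_j\partial_j\partial_jM$.)
\end{itemize}
By (B2) and $W^{1,2}\subset L^4$, the form $b$ is bounded on $V^3$. Since $\|M\|_6\le C\|u\|_2$, H\"older's inequality gives
\begin{equation}\label{eq:f}
\begin{aligned}
\|f(M)-f(\bar M)\|_2&\le C\big(1+\|M\|_6^2+\|\bar M\|_6^2\big)\|M-\bar M\|_6\\
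&\le C\big(1+\|u\|_2^2+\|\ub\|_2^2\big)\|u-\ub\|_2 .
\end{aligned}
\end{equation}
Hence $N:V\to V^*$ is continuous, and $\|Nu\|_{V^*}\le C(1+\|u\|_V^2+\|u\|_2^3)$.

Now let $u$ be a weak solution with datum $u_0=(v_0,F_0,M_0,\nabla M_0)$. Then $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and $u(t)\to u_0$ in $H$ as $t\to0_+$. By the bounds above and (B1),
\[
Nu\in L^1(0,T;V^*),\qquad \la Nu,u\ra=a(u,u)+g(u,u)\in L^1(0,T).
\]

Fix $z=(\varphi,G,K,\nabla K)\in V$, \emph{independent of time}, and $\eta\in C_c^\infty(0,T)$. Test \eqref{eq:v}, \eqref{eq:F} and \eqref{eq:M} with $\eta\varphi$, $\eta G$ and $\eta(K-\Delta K)$. This is allowed by density in the space variable: the quadratic terms of \eqref{eq:v} and \eqref{eq:F} lie in $L^1(0,T;L^{4/3}(\Omega))$, and $(v\cdot\nabla)M$, $\Delta M$ and $f(M)$ lie in $L^1(0,T;L^2(\Omega))$. Add the three identities, using
\[
\dv(\nabla^{\mathrm T}M\,\nabla M)=\tfrac12\nabla|\nabla M|^2+\nabla^{\mathrm T}M\,\Delta M,\qquad FF^{\mathrm T}:\nabla\varphi=(\nabla\varphi\,F):F,
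\]
and the Neumann conditions on $M$ and $K$. The result is $\frac{d}{dt}(u,z)=-\la Nu,z\ra$ in distributions on $(0,T)$. As $V$ is separable, this equation and inequality \eqref{eq:energy} say that, for a.e.\ $t$,
\begin{align}
u(t)&=u_0-\int_0^tNu\quad\text{in }V^*,\label{eq:evol}\\
\tfrac12\|u(t)\|_2^2&\le e(t):=\tfrac12\|u_0\|_2^2-\int_0^t\la Nu,u\ra.\label{eq:e}
\end{align}
For a second weak solution $\ub$ we write $\ub_0$ and $\bar e$ for the corresponding quantities.

\section{Uniqueness in 2D and 3D}\label{sec:proof}

The proof rests on two lemmas. The first deals with time and assumes no extra regularity of either solution.

\begin{lem}\label{lem:time}
Let $u,\ub$ be weak solutions and let $0\le k\in L^1(0,T)$. Suppose that
\begin{equation}\label{eq:mono}
\big\la Nu(\tau)-N\ub(t),\,u(\tau)-\ub(t)\big\ra\ge-k(t)\,\|u(\tau)-\ub(t)\|_2^2
\end{equation}
for a.e.\ $(t,\tau)\in(0,T)^2$. Then, for a.e.\ $t\in(0,T)$,
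\[
\|u(t)-\ub(t)\|_2^2\le\|u_0-\ub_0\|_2^2\,\exp\Big(2\int_0^tk\Big).
\]
\end{lem}

\begin{proof}
Fix $h\in(0,T)$ and write $\phi_h(t):=\frac1h\int_t^{t+h}\phi(\tau)\,d\tau$ for $t\in[0,T-h]$. The average $u_h$ belongs to $W^{1,2}(0,T-h;V)$, and by \eqref{eq:evol} its derivative $\frac1h(u(\cdot+h)-u)$ equals $-(Nu)_h$ in $V^*$. Also by \eqref{eq:evol}, we may regard $\ub$ as an element of $W^{1,1}(0,T;V^*)$ with $\ub(0)=\ub_0$ and $\ub'=-N\ub$. Therefore
\[
E(t):=e_h(t)+\bar e(t)-\la\ub(t),u_h(t)\ra
\]
is absolutely continuous on $[0,T-h]$, and the ordinary product rule applies to its last term. Inequality \eqref{eq:e} for both solutions, followed by Jensen's inequality, gives
\begin{equation}\label{eq:lower}
2E(t)\ge\frac1h\int_t^{t+h}\|u(\tau)-\ub(t)\|_2^2\,d\tau\ge\|u_h(t)-\ub(t)\|_2^2\qquad\text{for a.e.\ }t.
\end{equation}
For a.e.\ $t$ both $\ub(t)$ and $u_h'(t)$ lie in $V$, so that $\la\ub,u_h'\ra=(u_h',\ub)=-\la(Nu)_h,\ub\ra$. Hence
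\begin{align*}
E'(t)&=-\la Nu,u\ra_h(t)-\la N\ub(t),\ub(t)\ra+\la N\ub(t),u_h(t)\ra+\la(Nu)_h(t),\ub(t)\ra\\
&=-\frac1h\int_t^{t+h}\big\la Nu(\tau)-N\ub(t),\,u(\tau)-\ub(t)\big\ra\,d\tau\ \le\ 2k(t)E(t),
\end{align*}
by \eqref{eq:mono} and \eqref{eq:lower}. Gronwall's lemma and \eqref{eq:lower} now yield, for a.e.\ $t\in(0,T-h)$,
\[
\|u_h(t)-\ub(t)\|_2^2\le\Big(2e_h(0)+\|\ub_0\|_2^2-2(\ub_0,u_h(0))\Big)\exp\Big(2\int_0^tk\Big).
\]
Let $h\to0$ along a sequence. Then $2e_h(0)\to\|u_0\|_2^2$, $u_h(0)\to u_0$ in $H$, and $u_h(t)\to u(t)$ in $H$ at every Lebesgue point of $u$. The claim follows.
\end{proof}

The second lemma concerns functions of $x$ alone.

\begin{lem}\label{lem:space}
Let $s\in(d,\infty]$, $\frac2r+\frac ds=1$ and $R>0$. There is $C_*=C_*(\Omega,\nu,\kappa,\mu,s,R)$ such that
\[
\la Nu-N\ub,\,u-\ub\ra\ge-C_*\big(1+\|\ub\|_s^r\big)\|u-\ub\|_2^2
\]
for all $u\in V$ and $\ub\in V\cap L^s(\Omega)$ with $\|u\|_2,\|\ub\|_2\le R$.
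\end{lem}

\begin{proof}
Put $w:=u-\ub$. Trilinearity and $b(w,w,w)=0$ give
\[
\la Nu-N\ub,w\ra=a(w,w)+\big[b(\ub,w,w)+b(w,\ub,w)\big]+\big[g(u,w)-g(\ub,w)\big].
\]
By \eqref{eq:ell}, $a(w,w)\ge c\|w\|_V^2-\|w\|_2^2$ for some $c>0$. By \eqref{eq:f}, the last bracket is at most $C\|w\|_2\|w\|_V$ in modulus.

By (B2), the first bracket is a sum of integrals $\pm\int_\Omega\alpha\beta\,\partial_j\gamma$ with one factor from $\ub$ and two from $w$. Whenever $\gamma$ is the factor from $\ub$, integrate by parts. No boundary term arises, because one of the factors is a velocity component and so lies in $W^{1,2}_0(\Omega)$. All derivatives now fall on $w$. By H\"older's inequality and \eqref{eq:GN}, the bracket is bounded in modulus by
\[
C\int_\Omega|\ub|\,|w|\,|\nabla w|\le C\|\ub\|_s\|w\|_q\|w\|_V\le C\|\ub\|_s\|w\|_2^{2/r}\|w\|_V^{2-2/r}.
\]
By Young's inequality, the moduli of the two brackets add up to at most $c\|w\|_V^2+C(1+\|\ub\|_s^r)\|w\|_2^2$, which proves the lemma.
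\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2d} and \ref{thm:3d}]
Let $u,\ub$ be weak solutions, and let $R>0$ bound both in $L^\infty(0,T;H)$. Suppose that $\ub\in L^r(0,T;L^s(\Omega))$ with $s>d$ and $\frac2r+\frac ds=1$. Lemma~\ref{lem:space}, applied to $u(\tau)$ and $\ub(t)$, gives \eqref{eq:mono} with the integrable function $k(t)=C_*(1+\|\ub(t)\|_s^r)$. By Lemma~\ref{lem:time},
\begin{equation}\label{eq:stab}
\|u(t)-\ub(t)\|_2^2\le\|u_0-\ub_0\|_2^2\,\exp\Big(2C_*\int_0^t\big(1+\|\ub\|_s^r\big)\Big)\qquad\text{for a.e.\ }t.
\end{equation}
In particular, $u=\ub$ when the data agree. It remains to check that $\ub\in L^r(0,T;L^s(\Omega))$.

If $d=2$, take $r=s=4$. By \eqref{eq:GN}, every weak solution satisfies $\|\ub\|_4^4\le CR^2\|\ub\|_V^2\in L^1(0,T)$. This proves Theorem~\ref{thm:2d}.

If $d=3$, the components $\bar v$, $\bar F$ and $\nabla\bar M$ of $\ub$ lie in $L^r(0,T;L^s(\Omega))$ by assumption. So does $\bar M$, since $\|\bar M\|_s\le C(\|\bar M\|_2+\|\nabla\bar M\|_s)$ by Poincar\'e's inequality. This proves Theorem~\ref{thm:3d}.
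\end{proof}

\begin{rem}
It is observed in \cite{SZ} that for $d=2$ inequality \eqref{eq:energy} need not be assumed, and Theorem~\ref{thm:2d} covers that formulation too. Indeed, the conditions on the time derivatives imposed there for $d=2$ give $u'\in L^2(0,T;V^*)$. A function $u\in L^2(0,T;V)$ with such a derivative is continuous in $H$ and satisfies $\frac{d}{dt}\|u\|_2^2=2\la u',u\ra$ \cite[Chapter~III, Lemma~1.2]{Temam}. Thus \eqref{eq:evol} implies \eqref{eq:e}.
\end{rem}

\end{document}
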